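\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}

\newcommand{\dist}{\textup{\textsf{d}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}
\title[A Short Proof of the Generalized Axis Theorem]{A Short Proof of the Generalized Axis Theorem for Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodhouse proved that a virtually $\Z^n$ group acting properly and without inversions on a CAT(0) cube complex preserves an isometrically embedded product of at least $n$ quasilines.
We give a short, elementary proof by constructing the product explicitly.
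Take a vertex that the generators move as little as possible, join it to its images by geodesics, and close the translates of these geodesics under medians.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a CAT(0) cube complex, not necessarily finite dimensional or locally finite.
Each \emph{hyperplane} of $X$ splits the vertex set into two \emph{halfspaces} $\h$ and $\h^*$, also called its \emph{sides}.
The \emph{combinatorial metric} $\dist$ is the path metric of the $1$-skeleton.
Groups act by cubical automorphisms, and an action is \emph{without inversions} if no element exchanges the two sides of a hyperplane.
The only feature of a \emph{proper} action that we use is that vertex stabilizers are finite.

A \emph{cubical quasiline} is a CAT(0) cube complex quasiisometric to $\R$.
A subgroup $H$ of a finitely generated group $G$ is \emph{codimension-1} if the Schreier graph of $H\backslash G$ has more than one end.
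We give a new proof of the following theorem of Woodhouse~\cite{Woodhouse}.

\begin{thmA}
Let $G$ be a virtually $\Z^n$ group with a proper action, without inversions, on a CAT(0) cube complex $X$.
Then $X$ has a $G$-invariant, finite dimensional subcomplex $Y$, isometrically embedded in the combinatorial metric, that is isomorphic to a product $C_1\times\dots\times C_m$ of $m\geq n$ cubical quasilines.
Every hyperplane of $Y$ has a codimension-1 stabilizer in $G$.
\end{thmA}

The construction takes three steps.
Fix a finite generating set $S$ of $G$.
\begin{enumerate}
\item Choose a vertex $x$ minimizing $\sum_{s\in S}\dist(x,sx)$.
\item Join $x$ to each $sx$ by a geodesic, and let $Q$ be the union of the $G$-translates of these paths.
\item Let $Y$ be the median hull of $Q$.
\end{enumerate}
When $G\cong\Z$ and $S$ is a single generator, the first two steps are Haglund's construction of a combinatorial axis~\cite{Haglund}.
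In general, the minimality of $x$ forces $x$ to lie in infinitely many translates of each side of each hyperplane crossing $Q$ (Lemma~\ref{lem:key}).
For virtually abelian $G$ this makes those hyperplanes linear up to bounded error, and the structure of $Y$ can be read off.

The proof in~\cite{Woodhouse} rests on Gerasimov's theorem~\cite{Gerasimov} that a fixed point free action of a finitely generated group has a codimension-1 hyperplane stabilizer.
That theorem is proved there, following~\cite{NibloRoller}, by means of an action on Hilbert space, and is applied to restriction quotients of a minimal convex subcomplex.
The complex $Y$ is then built as a dual cube complex, embedded in $X$, and analyzed through a quasiisometry to $\R^n$.
Genevois~\cite{GenevoisMedian} gave a second approach, based on Haglund's theorem and on a decomposition of the median set of an isometry.
It applies more generally, to normal abelian subgroups and to actions that are not proper.
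It yields a median subalgebra, and the passage from this to a subcomplex is indicated there but not carried out.
The proof below needs no fixed point theorem, axis theorem or flat torus theorem.
About cube complexes it assumes only the four basic facts listed in Section~\ref{sec:hulls}, and Gerasimov's theorem comes out as a by-product.

Several ingredients are borrowed.
The use of an invariant graph $Q$, and the sorting of hyperplanes into parallel families to obtain a product, come from~\cite{Woodhouse}; see also~\cite{WiseWoodhouse}.
That $Y$ can be taken closed under medians is implicit in~\cite{Woodhouse}, as noted in~\cite{AzuelosHagen}.
Lemma~\ref{lem:hull} is known~\cite{Fioravanti,HagenPetyt}, and we include its short proof.
The move in Lemma~\ref{lem:key} is a form of the pruning of Caprace and Sageev~\cite{CapraceSageev}; compare the convex-minimal actions of~\cite{GenevoisEnds}.
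The passage from halfspaces to ends of Schreier graphs is due to Sageev~\cite{Sageev}, and Cornulier~\cite{Cornulier} uses such ends to study commensurating actions of abelian groups.
The simplification comes from pruning at a vertex of minimal displacement, where a direct count replaces the fixed point theory, and from working with heights of halfspaces in place of coarse geometry.

\section{Median Hulls}\label{sec:hulls}

A hyperplane \emph{crosses} a subgraph if both of its sides meet the subgraph.
Two hyperplanes \emph{cross} if each side of one meets each side of the other.
We use the following standard facts about a CAT(0) cube complex~\cite{Sageev,Roller,Chepoi}.
\begin{enumerate}
\item[(F1)] The distance between two vertices is the number of hyperplanes separating them, and a geodesic between them crosses exactly these.
The sides of the hyperplane dual to an edge $uv$ consist of the vertices nearer to $u$ and the vertices nearer to $v$.
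\item[(F2)] Choose a side of every hyperplane so that any two chosen sides meet and all but finitely many of them contain a given vertex.
Then exactly one vertex lies in all the chosen sides.
\item[(F3)] Any vertices $u,v,w$ have a unique \emph{median} $\mu(u,v,w)$, a vertex lying on a geodesic between each two of them.
A halfspace contains the median if and only if it contains at least two of $u,v,w$.
The CAT(0) cube complexes are exactly the complexes obtained from connected graphs with unique medians by filling in all cubes~\cite[Theorem~6.1]{Chepoi}.
\item[(F4)] Suppose the hyperplanes are partitioned as $\WW_1\sqcup\dots\sqcup\WW_m$, with any two from different parts crossing.
Then the complex is a product $C_1\times\dots\times C_m$ of CAT(0) cube complexes, and the hyperplanes of $C_i$ correspond to $\WW_i$~\cite[Lemma~2.5]{CapraceSageev}.
(In (F2), choices made on different parts never conflict.)
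\end{enumerate}

The \emph{median hull} of a subgraph $Q$ of $X$ is the subcomplex spanned by the smallest set of vertices that contains those of $Q$ and is closed under $\mu$.

\begin{lem}\label{lem:hull}
Let $Y$ be the median hull of a nonempty connected subgraph $Q$.
\begin{enumerate}
\item\label{hull:1} If $\h,\kk$ are halfspaces and $\h\cap\kk$ misses $Q$, then $\h\cap\kk$ misses $Y$.
\item\label{hull:2} $Y$ is a CAT(0) cube complex, isometrically embedded in the combinatorial metric.
Its hyperplanes correspond bijectively, by restriction, to the hyperplanes of $X$ crossing $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mu(u,v,w)\in\h\cap\kk$, then two of $u,v,w$ lie in $\h$ and two lie in $\kk$, so one lies in both.
Thus the complement of $\h\cap\kk$ is closed under $\mu$, which proves~\eqref{hull:1}.

By (F3), moving one argument of $\mu$ along an edge moves its value by at most one edge.
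So if a vertex set $U$ spans a connected graph, then so does $\mu(U,U,U)\supseteq U$.
Iterating shows that $Y$ is connected.
Given distinct vertices $y,z$ of $Y$, apply $\mu(y,z,\cdot)$ to a path in $Y$ from $y$ to $z$.
The result is a path in $Y$ from $y$ to $z$, possibly with pauses, whose vertices all lie on geodesics of $X$ from $y$ to $z$.
Its first vertex other than $y$ is a neighbour of $y$ that is nearer to $z$.
By induction on $\dist(y,z)$, the subcomplex $Y$ is isometrically embedded.
Being closed under $\mu$, it is CAT(0) by (F3).
By (F1) its hyperplanes are the restrictions of the hyperplanes dual to its edges, and distinct ones have distinct restrictions.
By~\eqref{hull:1} with $\h=\kk$, these are the hyperplanes crossing $Q$.
\end{proof}

\section{Vertices of Minimal Displacement}\label{sec:minimal}

In this section $G$ is any group with a finite generating set $S$, acting on $X$ without inversions.
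Fix a vertex $x$ that minimizes the nonnegative integer
\[
\tau(x)=\sum_{s\in S}\dist(x,sx).
\]
Choose a geodesic from $x$ to $sx$ for each $s\in S$, and let $Q$ be the union of $Gx$ with all translates of these geodesics.
Then $Q$ is a connected, $G$-invariant graph with finitely many orbits of vertices and edges.

Let $\HH$ be the set of sides of hyperplanes crossing $Q$.
Each such hyperplane has a translate separating $x$ from some $sx$.
Hence $\HH$ has finitely many $G$-orbits, and $\h\in\HH$ if and only if both $\h$ and $\h^*$ meet $Gx$.

\begin{lem}\label{lem:key}
Every $\h\in\HH$ has infinitely many $G$-translates containing $x$.
\end{lem}

\begin{proof}
Suppose that the set $\TT\subseteq\HH$ of counterexamples is nonempty.
It is a finite union of orbits, so $x$ lies in only finitely many members of $\TT$, say $\h_1,\dots,\h_c$.
Every point of $Gx$ then lies in exactly $c$ members of $\TT$.
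As every member meets $Gx$, a chain in $\TT$ has at most $c$ elements.
So there is an $\h\in\TT$ that is minimal under inclusion.

In fact $\h$ is minimal in $\HH$.
To see this, let $\kk\in\HH$ with $\kk\subseteq\h$, and pick vertices $z_j\notin\h_j$.
If $x\in g\kk$, then $g\h=\h_j$ for some $j$, so $g\kk$ contains $x$ but not $z_j$.
This leaves finitely many possibilities for $g\kk$.
Hence $\kk\in\TT$, and $\kk=\h$.

Let $\Lambda$ be the hyperplane bounding $\h$.
For each translate $g\Lambda$ choose the side $g\h^*$, which is unambiguous because there are no inversions.
For every other hyperplane choose the side containing $x$.
Since $\h\in\TT$, all but finitely many chosen sides contain $x$.
If two chosen sides were disjoint, one would be some $g\h^*$, and the other, $\kk$, would lie in $g\h$.
Both of them meet $Gx$, so $\kk\in\HH$, and minimality gives $\kk=g\h$.
But $g\h$ was not chosen.
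Thus (F2) provides a vertex $x'$ lying in all the chosen sides.

Let $s\in S$.
Both $x'$ and $sx'$ lie in $\bigcap_g g\h^*$, so no translate of $\Lambda$ separates them.
Any other hyperplane has $x'$ on the same side as $x$, and $sx'$ on the same side as $sx$.
Therefore
\[
\dist(x',sx')=\dist(x,sx)-\#\{\text{translates of $\Lambda$ separating $x$ from $sx$}\}.
\]
The last term is nonzero for some $s$, so $\tau(x')<\tau(x)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:ends}
Let $K\leqslant G$ have finite index, let $\h\in\HH$, and let $K_\h$ be the stabilizer of $\h$ in $K$.
For each vertex $y$ of $X$ put
\[
B_y=\{K_\h g\in K_\h\backslash K \mid gy\in\h\}.
\]
Any two of these sets differ by a finite set.
The set $B_x$ and its complement are both infinite, and in the Schreier graph for any finite generating set of $K$ only finitely many edges join them.
In particular, $K_\h$ is a codimension-1 subgroup of $K$.
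\end{cor}

\begin{proof}
The bijection $K_\h g\mapsto g^{-1}\h$ identifies $B_y$ with the set of $K$-translates of $\h$ containing $y$.
So $B_y\triangle B_z$ is finite by (F1).
The edge from $K_\h g$ to $K_\h gt$, for a generator $t$, has exactly one end in $B_x$ only when $K_\h g\in B_x\triangle B_{tx}$, so there are finitely many such edges.
By Lemma~\ref{lem:key}, one of the finitely many cosets $gK$ carries $\h$ to infinitely many halfspaces containing $x$.
Then $B_{g^{-1}x}$ is infinite, and hence so is $B_x$.
The same argument for $\h^*$ shows that the complement of $B_x$ is infinite.
\end{proof}

If $G$ fixes no vertex then $\HH\neq\emptyset$, so the case $K=G$ contains Gerasimov's theorem.

\section{Proof of the Main Theorem}

Keep the notation of Section~\ref{sec:minimal}, and suppose now that $G$ has a finite index subgroup $A\cong\Z^n$.

\begin{lem}\label{lem:linear}
For each $\h\in\HH$ there is an epimorphism $\lambda_\h\colon A\to\Z$ whose kernel contains $A_\h$ with finite index, and which has the following property.
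For each vertex $y$ there is an $R$ such that $ay\in\h$ whenever $\lambda_\h(a)\geq R$, and $ay\notin\h$ whenever $\lambda_\h(a)\leq -R$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:ends} with $K=A$.
Write $A/A_\h=\Z^k\times T$ with $T$ finite, and generate this group by $T$ and the standard basis.
The edges joining $B_x$ to its complement lie in some box $[-N,N]^k\times T$, so the complement of the box has at least two components.
That complement is empty if $k=0$ and connected if $k\geq2$.
Hence $k=1$, and $B_x$ contains one of the two components and misses the other.
Let $\lambda_\h$ be the projection to $\Z$, with its sign chosen to be positive on the component contained in $B_x$.
The property holds for every $y$ because $B_y\triangle B_x$ is finite.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a virtually $\Z^n$ group with a proper action, without inversions, on a CAT(0) cube complex $X$.
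Then $X$ has a $G$-invariant, finite dimensional subcomplex $Y$, isometrically embedded in the combinatorial metric, that is isomorphic to a product $C_1\times\dots\times C_m$ of $m\geq n$ cubical quasilines.
Every hyperplane of $Y$ has a codimension-1 stabilizer in $G$.
\end{thm}

\begin{proof}
Let $Y$ be the median hull of $Q$, which is $G$-invariant since $Q$ is.
By Lemma~\ref{lem:hull} it is an isometrically embedded CAT(0) subcomplex whose hyperplanes are those crossing $Q$.
As there are no inversions, a hyperplane has the same stabilizer as its sides, and this is codimension-1 by Corollary~\ref{cor:ends}.
If $\HH=\emptyset$ then $Y$ is a point, which we regard as the empty product.

\smallskip
\noindent\emph{Heights.}
Choose one hyperplane from each of the finitely many $A$-orbits of hyperplanes crossing $Q$, and let $\h_1,\dots,\h_p$ be a side of each.
Passing to the other side negates $\lambda_{\h_j}$, so we may assume that no two of the $\lambda_{\h_j}$ are opposite.
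Let $\lambda_1,\dots,\lambda_m$ be the distinct maps among them.
Being onto $\Z$, they are pairwise linearly independent.
Let $\HH_i$ consist of the $A$-translates of those $\h_j$ with $\lambda_{\h_j}=\lambda_i$.
Then each hyperplane of $Y$ has exactly one side in $\HH_1\sqcup\dots\sqcup\HH_m$.

Define the \emph{height} of $a\h_j\in\HH_i$ to be $\rho(a\h_j)=\lambda_i(a)$.
Since $A_{\h_j}$ is a finite index subgroup of $\ker\lambda_i$, this is well defined, and every integer is the height of the same finite number $r_i\geq1$ of members of $\HH_i$.
The vertex set of $Q$ is $AF$ for a finite set $F\ni x$.
Take an integer $R\geq1$ that works in Lemma~\ref{lem:linear} for every $\h_j$ and every $y\in F$.
Translating, we find that for all $\h\in\HH_i$, $y\in F$ and $a\in A$,
\begin{equation}\label{eq:height}
\lambda_i(a)\geq\rho(\h)+R\ \Rightarrow\ ay\in\h,
\qquad
\lambda_i(a)\leq\rho(\h)-R\ \Rightarrow\ ay\notin\h.
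\end{equation}

\smallskip
\noindent\emph{$Y$ is a product.}
Let $\h\in\HH_i$ and $\kk\in\HH_l$ with $i\neq l$.
By independence, $\lambda_i(a)$ and $\lambda_l(a)$ can be made arbitrarily large in absolute value, with any prescribed signs.
By~\eqref{eq:height}, the orbit $Ax$ meets all four intersections of $\h$ or $\h^*$ with $\kk$ or $\kk^*$.
So the two hyperplanes cross in $Y$, and (F4) gives $Y\cong C_1\times\dots\times C_m$, where the hyperplanes of $C_i$ correspond to $\HH_i$.

\smallskip
\noindent\emph{Each $C_i$ is a finite dimensional quasiline.}
Let $\h,\kk\in\HH_i$ with $\rho(\kk)\geq\rho(\h)+2R$.
By~\eqref{eq:height}, $\kk\cap\h^*$ misses $Q$, so it misses $Y$ by Lemma~\ref{lem:hull}.
That is,
\begin{equation}\label{eq:nest}
\rho(\kk)\geq\rho(\h)+2R\ \Rightarrow\ \kk\cap Y\subseteq\h.
\end{equation}
Crossing hyperplanes of $C_i$ thus have heights differing by less than $2R$, and so $\dim C_i\leq2Rr_i$.

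For a vertex $y$ of $Y$, let $f(y)$ be the greatest height of a member of $\HH_i$ containing $y$.
This exists for $y=x$ by~\eqref{eq:height}, and hence for all $y$ by (F1).
It depends only on the coordinate $y_i\in C_i$ of $y$.
By~\eqref{eq:nest}, $y$ lies in every member of $\HH_i$ of height at most $f(y)-2R$, and by definition it lies in none of height greater than $f(y)$.
Counting the members of $\HH_i$ that contain exactly one of $y$ and $z$ gives
\[
\bigl|\,\dist_{C_i}(y_i,z_i)-r_i\,|f(y)-f(z)|\,\bigr|\leq2Rr_i.
\]
Moreover $f(ax)=f(x)+\lambda_i(a)$ takes every integer value.
So $f$ induces a quasiisometry from $C_i$ to $\Z$.
(As $C_i$ is finite dimensional, its combinatorial and CAT(0) metrics are quasiisometric.)

\smallskip
\noindent\emph{There are at least $n$ factors.}
If $m<n$, some nontrivial element of $A$ lies in every $\ker\lambda_i$.
A nontrivial power $b$ of it stabilizes each $\h_j$, and hence, as $A$ is abelian, every member of $\HH$.
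Then no hyperplane separates $x$ from $bx$.
So the infinite group $\langle b\rangle$ fixes $x$, contrary to properness.
\end{proof}

\end{document}
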